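\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{cite}
\usepackage[bookmarks=false]{hyperref}

\newtheorem{main}{Theorem}

\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\vtimes}{\mathbin{\bar{\otimes}}}
\newcommand{\claim}[2]{\begin{equation}\label{#1}\parbox{0.86\textwidth}{\itshape #2}\end{equation}}

\begin{document}

\title{A gap in the commutation diameter of II$_1$ factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a II$_1$ factor has property Gamma as soon as any two of its Haar unitaries are joined by a sequentially commuting path of length three. Hence the 3-handle factor of \cite{GKEP25} has commutation diameter exactly $4$, the least possible value for a non Gamma factor with one orbit. We also show that this factor is Connes embeddable.
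\end{abstract}

\maketitle

We compute in this note the commutation diameter of the non Gamma 3-handle factor $M$ of Gao, Kunnawalkam Elayavalli and Patchell \cite{GKEP25}, who showed that $3\leq\fD(M)\leq 4$ and that $M$ is not elementarily equivalent to $L(\mathbb F_2)$. The value is $4$, for a general reason: \emph{no sequential commutation orbit in a tracial ultrapower has diameter $3$}, and in every non Gamma factor an open dense set of pairs of Haar unitaries is at distance at least $4$. Previously, one orbit of diameter $2$ was known to force property Gamma (\cite{SS19}, Theorem 4.2 of \cite{KEP25}), and the lower bound $4$ was known for certain graph products (Theorem B of \cite{KEP25}, building on \cite{HI24}). Problem 23 of \cite{KE25} asks for a non Gamma factor with one orbit and diameter $n$. We answer it negatively for $n=3$ and positively for $n=4$; we do not settle $n\geq5$. In particular diameter $3$, described in \cite{GJKEP26} as the goal of the original construction \cite{CIKE23}, cannot be attained. The paths of length $3$ in \cite{CIKE23,HI24} are attached only to orthogonal pairs, and some such restriction is necessary.

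We also prove that the 3-handle construction preserves Connes embeddability, although it amalgamates over nonamenable subalgebras. It follows that $M$ is not elementarily equivalent to any free product of two separable diffuse algebras, a conclusion obtained in \cite{HI24} for a variant of the factor of \cite{CIKE23}. Peterson \cite{Pet26} has found infinitely many embeddable non Gamma factors that are pairwise not elementarily equivalent, but to our knowledge no embeddable non Gamma factor was known to have one orbit. The results are collected in Theorems \ref{gap} and \ref{handle} at the end.

\subsection*{The setting}
Fix a free ultrafilter $\cU$ on $\mathbb N$. Let $(N,\tau)$ be a diffuse tracial von Neumann algebra, put $\cN=N^\cU$, and write $\cH(\cdot)$ for the set of Haar unitaries, with the $\|\cdot\|_2$-topology. Following \cite{KEP25}, a \emph{path of length $k$} from $u$ to $v$ is a sequence $u=w_0,w_1,\dots,w_k=v$ in $\cH(\cN)$ in which consecutive terms commute; repetitions are allowed. Let $p(u,v)$ be the least length of such a path, or $\infty$ if there is none. The \emph{orbits} of $\cN$ are the classes of the relation $p<\infty$ on $\cH(\cN)$. The commutation diameter $\fD(N)$ is the supremum of the finite values of $p$ on $\cH(N)$, and $N$ has \emph{one orbit} if $p<\infty$ on $\cH(N)$.

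We use the countable saturation of $\cN$ in the following form. Consider countably many conditions $f(w)=0$ or $\tau(f(w))=0$ on a finite tuple $w$ of unitaries, where each $f$ is a $*$-polynomial with coefficients in $\cN$. If any finitely many of them can be met up to an arbitrarily small $\|\cdot\|_2$-error, then all can be met exactly. In particular, $\{(u,v):p(u,v)\leq k\}$ is closed. Moreover, Haar unitaries of $\cN$ lift to sequences of Haar unitaries of $N$ (Section 2.2 of \cite{KEP25}). Choosing an approximate path in each coordinate, we see that $p\leq k$ on $\cH(N)$ implies $p\leq k$ on $\cH(\cN)$.

We recall the construction of \cite{GKEP25}. Given unitaries $u_1,u_2$ in a separable II$_1$ factor $N_0$, put $A_i=\{u_i\}''$ and
\[
N_i=N_{i-1}*_{A_i}(A_i\vtimes L(\mathbb Z))\quad(i=1,2),\qquad N_3=N_2*_B(B\vtimes L(\mathbb Z)).
\]
Here the three copies of $L(\mathbb Z)$ have canonical generators $\omega_1,\omega_2,w$ respectively, and $B=\{\omega_1,\omega_2\}''$. Thus $u_1,\omega_1,w,\omega_2,u_2$ commute sequentially. Starting from a separable II$_1$ factor $M_1$, one obtains $M_{n+1}$ from $M_n$ by one step $N_0\subset N_3$, arranging that a dense set of pairs of unitaries of each $M_n$ is eventually treated. The inductive limit $M$ is the \emph{3-handle factor over $M_1$}. By saturation, $p\leq4$ on $\cH(M)$. It is a non Gamma II$_1$ factor, by \cite{GKEP25} for $M_1=L(SL_3(\mathbb Z))$ and by Theorem A of \cite{GJKEP26} in general.

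\subsection*{Linearizing paths of length three}
Let $\cO$ be an orbit of $\cN$, and let $L$ be the linear span of the algebras $\{u\}'\cap\cN$, $u\in\cO$. If a unitary $y$ commutes with an element of $\cO$, then $y\cO y^*$ is an orbit meeting $\cO$. Hence $y\cO y^*=\cO$ and $yLy^*=L$. We first check that
\claim{span}{the $\|\cdot\|_2$-closure $\overline L$ contains the von Neumann algebra $\cO''$.}
Fix $u\in\cO$ and $x\in L$. For a projection $q\in\{u\}''$ and $y=iq+(1-q)$, we have
\[
qx(1-q)=\frac14\sum_{k=0}^3i^{-k}y^kxy^{-k}\in L.
\]
Partition the circle into $2^m$ dyadic arcs. Let $q_j$ be the corresponding spectral projections of $u$, and let $\lambda_j$ be a point of the $j$th arc. Then
\[
\Big(\sum_j\lambda_jq_j\Big)\Big(x-\sum_jq_jxq_j\Big)=\sum_j\lambda_jq_jx(1-q_j)\in L.
\]
As $m\to\infty$ the left side tends to $ux-uE_{\{u\}'\cap\cN}(x)$. The second term belongs to $L$, so $ux\in\overline L$. Thus $\overline L$ is invariant under left multiplication by $\cO=\cO^*$. Since $1\in L$, this proves \eqref{span}.

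For commuting $w_1,w_2\in\cH(\cN)$, consider the operator
\[
D_{w_1,w_2}=(1-\Ad w_1)(1-\Ad w_2)
\]
on $L^2(\cN)$, of norm at most $4$. Its two factors commute. So if $u,w_1,w_2,v$ is a path, it kills both $u$ and $v$, and therefore kills $u-v$ \emph{exactly}. This lets us rescale $u-v$ when $v$ is close to $u$, and leads to the following statement.
\claim{one}{Suppose $\cO$ has diameter at most $3$. Let $A\subset\cN$ be a separable abelian von Neumann subalgebra meeting $\cO$, and let $h=h^*\in L$. Then there are commuting Haar unitaries $w_1,w_2\in A'\cap\cN$ with $D_{w_1,w_2}(h)=0$.}

To prove it, we may assume that $E_{A'\cap\cN}(h)\in A$. Indeed, let $A^{(0)}=A$, and let $A^{(k+1)}$ be generated by $A^{(k)}$ and $E_{(A^{(k)})'\cap\cN}(h)$. These algebras are separable and abelian. The adjoined elements converge in $\|\cdot\|_2$ to the expectation of $h$ onto the relative commutant of $\bigvee_kA^{(k)}$, so we can replace $A$ by $\bigvee_kA^{(k)}$.

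Being separable, diffuse and abelian, $A$ is generated by a Haar unitary $u$, and $u\in\cO$ since $A$ meets $\cO$. Write $h=x_1+\dots+x_m$, where each $x_j$ is self-adjoint and commutes with an element of $\cO$. For $t>0$, put $y_t=e^{itx_1}\cdots e^{itx_m}$ and $v_t=y_tuy_t^*$. Then $v_t\in\cO$, and
\[
v_t=u+it[h,u]+O(t^2)
\]
in operator norm. Choose a path $u,w_{1,t},w_{2,t},v_t$. Since $D_{w_{1,t},w_{2,t}}(v_t-u)=0$ and $[w_{2,t},v_t]=0$, we get
\[
\|D_{w_{1,t},w_{2,t}}([h,u])\|_2=O(t),\qquad [w_{1,t},u]=0,\qquad\|[w_{2,t},u]\|_2=O(t).
\]
By saturation there are commuting Haar unitaries $w_1,w_2\in A'\cap\cN$ such that $D=D_{w_1,w_2}$ kills $[h,u]$. As $w_1,w_2\in A'\cap\cN$, the map $D$ is $A$-bimodular, vanishes on $A$, and commutes with $E_{A'\cap\cN}$. Hence $[D(h),u]=0$, and
\[
D(h)=E_{A'\cap\cN}(D(h))=D(E_{A'\cap\cN}(h))=0.
\]
This proves \eqref{one}.

\subsection*{Showing that no orbit has diameter three}
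The main step is the following.
\claim{diffuse}{If $\cO$ has diameter at most $3$, then $Q'\cap\cN$ is diffuse for every separable von Neumann subalgebra $Q\subset\cO''$.}
We first find a single operator $D_{w_1,w_2}$ that kills all of $Q$. For this we apply \eqref{one} repeatedly, making each new pair commute with all the earlier ones. (Successively commuting witnesses are also used, with a probabilistic packing argument, by Ando and Goldbring \cite{AG26}.)

Let $h_1,\dots,h_k\in L$ be self-adjoint, let $R\in\mathbb N$, and put
\[
h(r)=h_1+rh_2+\dots+r^{k-1}h_k,\qquad r=1,\dots,R.
\]
Apply \eqref{one} to $h(1),\dots,h(R)$ in turn, with $A$ generated by a fixed element of $\cO$ and the unitaries already chosen. We obtain $2R$ pairwise commuting Haar unitaries, and associated operators $D_1,\dots,D_R$ with $D_r(h(r))=0$. The $D_r$ lie in an abelian von Neumann algebra on $L^2(\cN)$, so their support projections $F_r$ commute. For $S\subset\{1,\dots,R\}$, let
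\[
F_S=\prod_{r\in S}F_r\prod_{r\notin S}(1-F_r).
\]
These projections sum to $1$, and $F_Sh(r)=0$ for $r\in S$. If $|S|\geq k$, invertibility of Vandermonde matrices gives $F_Sh_j=0$ for all $j$. Therefore
\[
\sum_{r=1}^R\|D_r(h_j)\|_2^2\leq16\sum_{r=1}^R\|F_rh_j\|_2^2=16\sum_S|S|\,\|F_Sh_j\|_2^2\leq16k\|h_j\|_2^2.
\]
So for some $r$ we have $\sum_j\|D_r(h_j)\|_2^2\leq\frac{16k}{R}\sum_j\|h_j\|_2^2$, where $R$ is arbitrary. Since $L=L^*$, $Q\subset\overline L$ by \eqref{span}, and $\|D_r\|\leq4$, every finite subset of $Q$ is killed up to an arbitrarily small error by some $D_{w_1,w_2}$. Saturation, applied to a countable $\|\cdot\|_2$-dense subset of $Q$, gives commuting $w_1,w_2\in\cH(\cN)$ with $D_{w_1,w_2}(Q)=0$.

Equivalently, $[w_1,[w_2,Q]]=0$. This recalls Posner's theorem \cite{Pos57} on products of derivations of prime rings. Here $Q$ need not be invariant under the two derivations, and we argue by averaging. Put $C=Q'\cap\cN$. Fix $n\geq1$, and let $a=w_1^n$ and $b=w_2^n$. Since $1-\Ad w_i$ divides $1-\Ad w_i^n$, we have $D_{a,b}(Q)=0$. For a unitary $g\in Q$, the equation $D_{a,b}(g)g^*=0$ reads
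\[
1+ab\cdot g(ab)^*g^*=a\cdot ga^*g^*+b\cdot gb^*g^*.
\]
In $L^2(\cN)^{\oplus3}$, the closed convex hull of the triples $(g(ab)^*g^*,ga^*g^*,gb^*g^*)$ has $(E_C(ab)^*,E_C(a)^*,E_C(b)^*)$ as its element of least norm. Substituting this triple and applying $E_C$ gives
\begin{equation}\label{identity}
1+E_C(ab)E_C(ab)^*=E_C(a)E_C(a)^*+E_C(b)E_C(b)^*.
\end{equation}
Suppose $C$ is not diffuse. Then $Cz$ is finite dimensional for some nonzero central projection $z\in C$. Since $w_i^n\to0$ weakly, $\|E_C(w_i^n)z\|\to0$. So after multiplication by $z$, the right side of \eqref{identity} tends to $0$ in norm as $n\to\infty$, while the left side dominates $z$. This contradiction proves \eqref{diffuse}.

Taking $Q=\{u,v\}''$ for $u,v\in\cO$, we conclude that an orbit of diameter at most $3$ has diameter at most $2$.

\subsection*{Finding pairs at distance at least four}
Now let $N$ be a non Gamma II$_1$ factor. Then
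\claim{pair}{there are $u,v\in\cH(N)$ with $p(u,v)\geq4$.}
Otherwise $\cH(\cN)$ is a single orbit of diameter at most $3$. It generates $\cN$, so by \eqref{diffuse} every finite subset of $N$ commutes with a Haar unitary of $\cN$. This is property Gamma.

In fact such pairs are generic:
\claim{generic}{for each $u\in\cH(N)$, the set $\{v\in\cH(N):p(u,v)\geq4\}$ is open and dense in $\cH(N)$.}
Openness was noted above. For density, fix $v\in\cH(N)$ and a half-open arc $I$ of small measure $t$. Put $q=1_I(u)$, and let $u_0\in\cH(qNq)$ generate $\{u\}''q$. Property Gamma is invariant under amplification, so \eqref{pair} applies to $qNq$. Any two Haar unitaries of a II$_1$ factor are approximately unitarily conjugate. By openness, we can therefore find $v_0\in\cH(qNq)$ at distance at least $4$ from $u_0$ in $(qNq)^\cU$.

Choose a unitary $y\in N$ that conjugates $1_I(v)$ to $q$ and is the identity off $q\vee1_I(v)$. Then $\|y-1\|_2\leq2\sqrt{2t}$. Let $f$ be the bijection from the circle onto $I$ that rescales angles, and put
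\[
v'=yvy^*(1-q)+f(v_0),
\]
with $f(v_0)$ computed in $qNq$. Then $v'$ is Haar, $\|v'-v\|_2\leq8\sqrt t$, and $\{v'\}''$ contains $q=1_I(v')$ and $v_0$. If $u,w_1,w_2,v'$ were a path, then $q$ would commute with both $w_1$ and $w_2$. Haar unitaries in the diffuse subalgebras $\{w_1\}''q$ and $\{w_2\}''q$ of $(qNq)^\cU$ would then give a path of length $3$ from $u_0$ to $v_0$. So $p(u,v')\geq4$, proving \eqref{generic}.

If $N$ has several orbits, the distances just found could be infinite. Nevertheless,
\claim{orbits}{every orbit of $\cN$ has diameter at least $4$.}
Only here do we use the theorem of Ando and Goldbring that an ultraproduct of non Gamma II$_1$ factors is non Gamma (Corollary 1.3 of \cite{AG26}). Take irreducible unitary representations $\rho_n$ of $\Gamma=SL_3(\mathbb Z)$ of finite dimensions $d_n\to\infty$, and write $N=\mathbb M_{d_n}\otimes K_n$. The II$_1$ factors $\prod_\cU\mathbb M_{d_n}$ and $\mathcal K=\prod_\cU K_n$ commute, so all their Haar unitaries lie in one orbit $\cO$. By property (T), the representation $\rho=(\rho_n)_n$ satisfies $\rho(\Gamma)'\cap\cN=\mathcal K$. Since $\mathcal K$ is non Gamma, Connes' spectral gap theorem (Theorem 2.1 of \cite{Con76}) gives a finite set of unitaries $G\subset\mathcal K$ with $G'\cap\mathcal K=\mathbb C$. Thus the separable algebra $(\rho(\Gamma)\cup G)''\subset\cO''$ has trivial relative commutant in $\cN$, and $\cO$ has diameter at least $4$ by \eqref{diffuse}. All Haar unitaries of $\cN$ are unitarily conjugate, hence so are all orbits, and \eqref{orbits} follows.

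\subsection*{Showing that $M$ is Connes embeddable}
We return to one step $N_0\subset N_1\subset N_2\subset N_3$ of the construction, and show that
\claim{embed}{if $N_0$ is Connes embeddable, then so is $N_3$.}
An amalgamated free product of separable embeddable tracial algebras over a hyperfinite subalgebra is embeddable (Corollary 4.5 of \cite{BDJ08}). Hence $N_2$ is embeddable. This result does not cover the last amalgam $B\cong L(\mathbb F_2)$, so we rewrite $N_3$ as a crossed product.

Let $g_1,g_2$ be the generators of $\mathbb F_2$, and let $g\mapsto\omega_g$ be the homomorphism with $\omega_{g_i}=\omega_i$. The \emph{degree} of a word in elements of $N_0$ and the $\omega_j^{\pm1}$ is the element of $\mathbb F_2$ obtained by deleting the letters from $N_0$ and replacing $\omega_j$ by $g_j$. For $i=0,1,2$, let $V_i(g)\subset N_i$ be the span of the words of degree $g$ that involve only those $\omega_j$ with $j\leq i$. We show by induction on $i$ that
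\begin{equation}\label{graded}
\tau(V_i(g))=0\qquad\text{for }g\neq e.
\end{equation}
This is trivial for $i=0$. If it holds for $i-1$, then $E_{A_i}$ vanishes on $V_{i-1}(g)$ for $g\neq e$, because $V_{i-1}(g)A_i\subset V_{i-1}(g)$. In particular, $1-E_{A_i}$ preserves every $V_{i-1}(g)$. Now $V_i(g)$ is spanned by products
\[
x_0\omega_i^{n_1}x_1\cdots\omega_i^{n_k}x_k,\qquad n_j\neq0,\quad x_j\in V_{i-1}(s_j),\quad s_0g_i^{n_1}s_1\cdots g_i^{n_k}s_k=g.
\]
For $g\neq e$ we show that these have trace zero by induction on $k$, the case $k=0$ being \eqref{graded} for $i-1$. For $0<j<k$, split $x_j$ into $E_{A_i}(x_j)$ and $x_j-E_{A_i}(x_j)$. The first part is zero unless $s_j=e$. In that case it commutes with $\omega_i$, and so contributes a product of the same degree with smaller $k$. We may thus assume $E_{A_i}(x_j)=0$ for $0<j<k$. The trace then vanishes by freeness over $A_i$, which proves \eqref{graded}.

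Let $P$ be the weak closure of the $*$-algebra $V_2(e)$. It contains $N_0$ and is normalized by the $\omega_g$. By \eqref{graded}, $E_B(x)=\tau(x)$ for $x\in P$. Also $E_B(x)=\tau(x)$ for $x\in\{w\}''$. By freeness over $B$, the expectation $E_B$ kills every alternating product of trace zero elements of $P$ and $\{w\}''$. Hence $P$ and $w$ are free, and $\tau(x\omega_g)=0$ for all $x\in(P\cup\{w\})''$ and $g\neq e$. Therefore
\[
N_3=(P*L(\mathbb Z))\rtimes\mathbb F_2,\qquad\text{where $g$ acts by }(\Ad\omega_g)|_P*\mathrm{id}.
\]

We model this crossed product by a variant of Fell's absorption trick. Embed $N_2$ into $\prod_{k\to\cU}\mathbb M_k$, preserving the trace. Lifting $\omega_1,\omega_2$ to unitaries gives homomorphisms $\pi_k:\mathbb F_2\to\mathrm U(k)$ with $\omega_g=(\pi_k(g))_k$. Give $\mathrm U(k)$ its Haar measure and form $Z_k=L^\infty(\mathrm U(k))\rtimes\mathbb F_2$, with canonical unitaries $\lambda_g$ satisfying
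\[
(\lambda_gf\lambda_g^*)(y)=f(\pi_k(g)^{-1}y).
\]
Then $Z_k$ is a free product of two amenable algebras amalgamated over $L^\infty(\mathrm U(k))$, so it is embeddable by \cite{BDJ08}. Consequently every separable subalgebra of $\mathcal Z=\prod_{k\to\cU}(\mathbb M_k\otimes Z_k)$ is embeddable.

Regard $P$ as a subalgebra of $\prod_{k\to\cU}(\mathbb M_k\otimes1)$. Let $\delta_k$ be the diagonal matrix of all $k$th roots of unity, and define $W_k\in\mathbb M_k\otimes L^\infty(\mathrm U(k))$ by $W_k(y)=y\delta_ky^*$. In $\mathcal Z$, put
\[
\tilde w=(W_k)_k,\qquad\tilde\omega_g=(\pi_k(g)\otimes\lambda_g)_k.
\]
Then $\tilde w$ is a Haar unitary. It is free from $P$, by Voiculescu's theorem that Haar distributed unitary matrices are asymptotically free from bounded deterministic matrices \cite{Voi98}. The unitary $\tilde\omega_g$ acts on $P$ as $\Ad\omega_g$. It commutes with $\tilde w$, because
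\[
\pi_k(g)\,W_k(\pi_k(g)^{-1}y)\,\pi_k(g)^*=W_k(y).
\]
Finally, $P$ and $\tilde w$ lie in $\prod_{k\to\cU}(\mathbb M_k\otimes L^\infty(\mathrm U(k)))$, which is orthogonal to $\tilde\omega_g$ for $g\neq e$. So $P$, $\tilde w$ and the $\tilde\omega_g$ generate a trace preserving copy of $N_3$ in $\mathcal Z$, and \eqref{embed} is proved. Embeddability passes to inductive limits, so $M$ is embeddable whenever $M_1$ is. This covers $M_1=L(SL_3(\mathbb Z))$, by residual finiteness.

\subsection*{Computing diameters and proving non elementary equivalence}
Since $M$ is non Gamma and $p\leq4$ on $\cH(M)$, statement \eqref{pair} gives $\fD(M)=4$.

We can treat in the same way the factor $\mathcal S_2(M_1)$ of Section 2.4 of \cite{KEP25}, a version of the construction of \cite{CIKE23} for which \cite{KEP25} gives the bounds $3$ and $6$. It is non Gamma when $M_1$ has property (T). It is an inductive limit of II$_1$ factors $K$, in each of which a dense set of the pairs of Haar unitaries generating orthogonal subalgebras is joined by paths of length $3$ in $\mathcal S_2(M_1)$. Here $X$ and $Y$ are orthogonal if $\tau(xy)=\tau(x)\tau(y)$ for $x\in X$, $y\in Y$. By closedness, $p\leq3$ on all such pairs in $K$.

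Let $u,v\in\cH(K)$ be arbitrary. Put $X_1=\mathbb C$, and let $Y_1$ be generated by the spectral projections of $v$ for $m$ equal arcs. Suppose $X_j\subset\{u\}''$ and $Y_j\subset\{v\}''$ are finite dimensional and orthogonal. By Lyapunov's convexity theorem, each minimal projection $e\in X_j$ has a subprojection $e'\in\{u\}''$ with $\tau(e'y)=\frac12\tau(ey)$ for all $y\in Y_j$. Adjoining these projections gives $X_{j+1}$, still orthogonal to $Y_j$. Refine $Y_j$ likewise to $Y_{j+1}$, orthogonal to $X_{j+1}$. Then $X=\bigvee_jX_j$ and $Y=\bigvee_jY_j$ are diffuse and orthogonal. Pick $c\in\cH(X)$, and pick $v'\in\cH(Y)$ with the same spectral projections as $v$ on the $m$ arcs. Then $\|v-v'\|\leq2\pi/m$ and $p(u,v')\leq1+p(c,v')\leq4$. By closedness, $p\leq4$ on $\cH(K)$. The union of the sets $\cH(K)$ is dense in $\cH(\mathcal S_2(M_1))$, so $p\leq4$ there too. With \eqref{pair}, this gives $\fD(\mathcal S_2(M_1))=4$ when $M_1$ has property (T).

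Lastly, let $M_1$ be embeddable. Suppose that an ultrapower of the 3-handle factor $M$ is isomorphic to an ultrapower of $T=T_1*T_2$, where $T_1,T_2$ are separable diffuse tracial algebras. The bound $p\leq4$ asserts the existence of approximate paths with arbitrarily small errors, so it holds in an algebra if and only if it holds in any given ultrapower. Hence $T$ has one orbit. On the other hand, $T$ embeds into an ultrapower of $M$, so $T_1$ and $T_2$ are Connes embeddable. Then $T$ has positive 1-bounded entropy (\cite{Jun07,Hay18}; see Section 2.3 of \cite{KEP25}). A II$_1$ factor with positive 1-bounded entropy has uncountably many orbits (Section 5 of \cite{KEP25}), a contradiction.

We have proved the following two theorems. The first combines \eqref{diffuse}, \eqref{generic} and \eqref{orbits}.

\begin{main}\label{gap}
Let $N$ be a diffuse tracial von Neumann algebra and $\cU$ a free ultrafilter on $\mathbb N$.
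\begin{enumerate}
\item[(i)] No sequential commutation orbit of $N^\cU$ has diameter $3$.
\item[(ii)] If $N$ is a non Gamma II$_1$ factor, then every orbit of $N^\cU$ has diameter at least $4$, and for each $u\in\cH(N)$ the set of $v\in\cH(N)$ with $p(u,v)\geq4$ is open and dense.
\end{enumerate}
In particular, a II$_1$ factor $N$ with one orbit either has property Gamma or satisfies $\fD(N)\geq4$.
\end{main}

\begin{main}\label{handle}
Let $M$ be the 3-handle factor over a separable II$_1$ factor $M_1$. Then $\fD(M)=4$, so the bound in Theorem \ref{gap} is sharp. If $M_1$ is Connes embeddable, for instance $M_1=L(SL_3(\mathbb Z))$, then $M$ is Connes embeddable and
\[
M^{\mathcal V}\ncong(T_1*T_2)^{\mathcal W}
\]
for all separable diffuse tracial von Neumann algebras $T_1,T_2$ and all ultrafilters $\mathcal V,\mathcal W$ on arbitrary sets.
\end{main}

\begin{thebibliography}{GJKEP26}

\bibitem[AG26]{AG26}
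Hiroshi Ando and Isaac Goldbring, \emph{Fullness of II$_1$ factors is preserved under ultraproducts}, 2026, arXiv:2612.22393.

\bibitem[BDJ08]{BDJ08}
Nathanial~P. Brown, Kenneth~J. Dykema, and Kenley Jung, \emph{Free entropy dimension in amalgamated free products}, Proc. Lond. Math. Soc. (3) \textbf{97} (2008), no.~2, 339--367.

\bibitem[CIKE23]{CIKE23}
Ionu\c{t} Chifan, Adrian Ioana, and Srivatsav Kunnawalkam~Elayavalli, \emph{An exotic II$_1$ factor without property Gamma}, Geom. Funct. Anal. \textbf{33} (2023), no.~5, 1243--1265.

\bibitem[Con76]{Con76}
Alain Connes, \emph{Classification of injective factors}, Ann. of Math. (2) \textbf{104} (1976), no.~1, 73--115.

\bibitem[GJKEP26]{GJKEP26}
David Gao, David Jekel, Srivatsav Kunnawalkam~Elayavalli, and Gregory Patchell, \emph{Exotic full factors via weakly coarse bimodules}, 2026, arXiv:2602.00930.

\bibitem[GKEP25]{GKEP25}
David Gao, Srivatsav Kunnawalkam~Elayavalli, and Gregory Patchell, \emph{3-handle construction on II$_1$ factors}, 2025, arXiv:2504.02003.

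\bibitem[Hay18]{Hay18}
Ben Hayes, \emph{1-bounded entropy and regularity problems in von Neumann algebras}, Int. Math. Res. Not. IMRN (2018), no.~1, 57--137.

\bibitem[HI24]{HI24}
Cyril Houdayer and Adrian Ioana, \emph{Asymptotic freeness in tracial ultraproducts}, Forum Math. Sigma \textbf{12} (2024), Paper No. e88.

\bibitem[Jun07]{Jun07}
Kenley Jung, \emph{Strongly 1-bounded von Neumann algebras}, Geom. Funct. Anal. \textbf{17} (2007), no.~4, 1180--1200.

\bibitem[KE25]{KE25}
Srivatsav Kunnawalkam~Elayavalli, \emph{50 open problems: ultraproduct II$_1$ factors}, 2025, arXiv:2511.20377.

\bibitem[KEP25]{KEP25}
Srivatsav Kunnawalkam~Elayavalli and Gregory Patchell, \emph{Sequential commutation in tracial von Neumann algebras}, J. Funct. Anal. \textbf{288} (2025), no.~4, Paper No. 110719.

\bibitem[Pet26]{Pet26}
Jesse Peterson, \emph{On ultraproduct approximations and property (T) factors}, 2026, arXiv:2605.16669.

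\bibitem[Pos57]{Pos57}
Edward~C. Posner, \emph{Derivations in prime rings}, Proc. Amer. Math. Soc. \textbf{8} (1957), 1093--1100.

\bibitem[SS19]{SS19}
Junhao Shen and Rui Shi, \emph{Reducible operators in non-$\Gamma$ type II$_1$ factors}, preprint, 2019.

\bibitem[Voi98]{Voi98}
Dan Voiculescu, \emph{A strengthened asymptotic freeness result for random matrices with applications to free entropy}, Internat. Math. Res. Notices (1998), no.~1, 41--63.

\end{thebibliography}

\end{document}
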